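\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{conj}[thm]{Conjecture}
  \newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
  \newtheorem{exa}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}
\title[Flat connections and non-semisimple invariants]
{Flat connections and the non-semisimple quantum invariants of a plumbed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the Costantino--Geer--Patureau-Mirand invariants of a three-manifold plumbed along a tree, with a generic cohomology class, have a complete asymptotic expansion at large odd levels.
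For Seifert $\Z/2$-homology spheres the phases are $SL(2;\C)$ Chern--Simons invariants, and non-unitary connections do contribute.
For graph manifolds a phase need not be the Chern--Simons invariant of any flat connection.
\end{abstract}
\maketitle

\section{Introduction.}
In 1989, Witten predicted invariants of closed three-manifolds coming from Chern--Simons theory \cite{Wi}.
Two years later Reshetikhin and Turaev constructed them from a semisimple quotient of the representation category of quantum $\mathfrak{sl}(2;\C)$ at $e^{\pi i/r}$ \cite{RT}.
The stationary phase method, applied formally to the path integral, leads to the following conjecture.
\begin{conj}[Asymptotic Expansion Conjecture, {\cite{Wi}, \cite[Conjecture~7.7]{Oh}}]
\label{conj:AEC}
As $r\to\infty$, the Witten--Reshetikhin--Turaev invariant of $M$ is asymptotic to a finite sum of terms $e^{2\pi irc}f_c(r)$.
Here $f_c$ is a series in decreasing powers of $r$, and $c$ is the Chern--Simons invariant of a flat $SU(2)$ connection on $M$.
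\end{conj}
Expansions of this kind have been obtained, among other cases, for
\begin{itemize}
\item lens spaces and many torus bundles by Jeffrey \cite{Je},
\item Seifert manifolds by Lawrence and Rozansky \cite{LR} (see \cite{AHLMSS} for the full conjecture for Seifert homology spheres),
\item mapping tori of finite order by Andersen \cite{An},
\item many surgeries on the figure-eight knot by Charles and March\'e \cite{CM},
\item negative definite plumbed manifolds by Y.~Murakami \cite{Mu}.
\end{itemize}
\par
In 2014, Costantino, Geer and Patureau-Mirand built a second family of invariants at the same roots of unity, using modules of quantum dimension zero \cite{CGP}.
Their invariant $N_r(M,\omega)$, which we call the CGP invariant, depends on a class $\omega\in H^1(M;\C/2\Z)$.
It is natural to ask what becomes of Conjecture~\ref{conj:AEC}.
\begin{prob}\label{prob}
Does $N_r(M,\omega)$ have an asymptotic expansion as $r\to\infty$?
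If so, are its phases the Chern--Simons invariants of flat $SU(2)$ connections, or at least of flat $SL(2;\C)$ connections?
\end{prob}
We know of no answer, and of no precise conjecture, in the literature.
The closest work is that of Costantino, Gukov and Putrov \cite{CGuP}, who used the reciprocity of Gauss sums to relate $N_r$ to limits of the $q$-series $\widehat{Z}$.
For certain Seifert manifolds these series are false theta functions, whose relation to complex flat connections was studied in \cite{CCFGH}.
Non-unitary connections are also known to appear in the Borel transform of the perturbative Witten--Reshetikhin--Turaev series \cite{GMP,AM}.
\par
In this paper we solve Problem~\ref{prob} for manifolds plumbed along trees of spheres, with $r$ odd and $\omega$ generic.
The answer to the first question is yes, with no condition on the signature or the determinant of the plumbing, if logarithms of $r$ are allowed (Theorem~\ref{thm:general}).
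For Seifert $\Z/2$-homology spheres there are no logarithms, and every phase comes from a flat $SL(2;\C)$ connection (Theorem~\ref{thm:phases}).
However $SU(2)$ is not enough.
With three singular fibers we compute the contribution of each $SL(2;\R)$ connection, and the Fuchsian one always contributes, with a modulus independent of $\omega$ (Theorem~\ref{thm:amplitude}).
For general trees even $SL(2;\C)$ is not enough (Theorem~\ref{thm:broken}).
The last result resembles a discovery of Kalfagianni, Marasinghe and Wong \cite{KMW}: the growth rate of the Turaev--Viro invariants of a toroidal manifold can exceed the volume of every representation.
\par
Section~\ref{sec:rep} describes representations of a plumbed manifold by real vectors.
Their Reidemeister torsions and Chern--Simons invariants are given in Sections~\ref{sec:torsion} and \ref{sec:CS}.
The expansions are proved in Section~\ref{sec:asymptotic} and compared with these classical invariants in Section~\ref{sec:topology}.
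Section~\ref{sec:speculation} contains some guesses about other manifolds.

\section{$SL(2;\C)$ representations of a plumbed manifold.}
\label{sec:rep}
Let $\Gamma$ be a tree with vertex set $V$, $|V|\ge2$, and integer weights $b_v$.
Denote by $\delta_v$ the valence of $v$.
We call $v$ a \emph{leaf} if $\delta_v=1$ and a \emph{node} if $\delta_v\ge3$.
Take a $b_v$-framed unknot for each vertex, and clasp two of them as a positive Hopf link for each edge.
Let $E$ be the exterior of this link, $B$ its linking matrix, and $M$ the result of surgery.
\par
The manifold $E$ is a union of pieces $E_v$, each the product of a circle with a sphere with $\delta_v+1$ holes.
The circle is the meridian $\mu_v$.
For an edge $uv$, the torus $E_u\cap E_v$ has fundamental group generated by $\mu_u$ and $\mu_v$.
The group $\pi_1(E_v)$ is the product of $\langle\mu_v\rangle$ with the free group on the meridians $\mu_u$ of the neighbors, and the surgery kills $\lambda_v=\mu_v^{b_v}\prod_u\mu_u$.
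We have $H:=H_1(M;\Z)=\Z^V/B\Z^V$.
We write $[v]$ both for a standard basis vector and for its class in $H$.
\par
For $y\in\R^V$ let $\rho_y$ be the diagonal representation of $\pi_1(E)$ sending $\mu_v$ to $\operatorname{diag}(e^{\pi iy_v},e^{-\pi iy_v})$.
Let $S(y)$ be the set of nodes $v$ with $y_v\in\Z$.
We call $y$ \emph{admissible} if
\begin{equation*}
  (By)_v\in2\Z\qquad\text{for all $v\notin S(y)$},
\end{equation*}
and \emph{weakly admissible} if the same holds with $\Z$ in place of $2\Z$.
For admissible $y$, a representation $\rho\colon\pi_1(M)\to SL(2;\C)$ has \emph{type} $y$ if
\begin{itemize}
\item $\rho(\mu_v)=(-1)^{y_v}I$ for $v\in S(y)$, and
\item for each component $K$ of $\Gamma\setminus S(y)$, the restrictions of $\rho$ and $\rho_y$ to $\bigcup_{v\in K}E_v$ are conjugate.
\end{itemize}
\par
Suppose now that $\Gamma$ is \emph{star-shaped}, with one node $0$ and $n\ge3$ legs.
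Denote the leaf of the $j$th leg by $j$ and its vertex adjacent to $0$ by $j'$.
Let $B_j$ be the matrix of this leg, and put $a_j:=\det(-B_j)$.
Solving from the leaf inwards, we find an integer vector $g_j$ supported on the leg, with entry $1$ at the leaf, such that
\begin{equation}\label{eq:leg}
  B_jg_j=-a_j[j'].
\end{equation}
In $H$ we have $[v]=(g_j)_v[j]$ for $v$ on the leg, and $[0]=a_j[j]$.
We assume that all $a_j$ are non-zero, so that $M$ is Seifert fibered over $S^2$ with regular fiber $\mu_0$.
If $y$ is admissible and $y_0\in\Z$, the conditions on the leg show that $y_j\in\Z$ if and only if $y_{j'}\in\Z$.
\begin{lem}\label{lem:exist}
Let $\Gamma$ be star-shaped and $y$ admissible with $y_0\in\Z$.
If at least three of $y_1,\dots,y_n$ are not integers, then there is a representation of type $y$.
\end{lem}
\begin{proof}
For $s\ge3$ there are $s$ matrices in $SL(2;\C)$ with any prescribed traces and with prescribed product $\pm I$.
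For $s=3$ this is Fricke's theorem that $(\Tr P,\Tr Q,\Tr PQ)$ takes all values.
For the inductive step, take $s-1$ matrices of which the last has trace $0$, and write that one as a product of two with the required traces.
\par
Use such matrices for the $\mu_{j'}$ with $y_{j'}\notin\Z$, and $(-1)^{y_{j'}}I$ for the others, so that $\lambda_0$ is killed.
A trace different from $\pm2$ determines the conjugacy class.
Hence a conjugate of $\rho_y$ extends the representation over each leg.
\end{proof}
Let $n=3$ and let $\rho$ be irreducible.
Then $\rho(\mu_0)$ is central, and the three $\rho(\mu_{j'})$ are non-central and of finite order.
Since there are two ways to order the eigenvalues on each leg, $\rho$ has type $y$ for exactly eight classes $y$ modulo $2\Z^V$.
Each class determines the character of $\rho$.
None of them satisfies $(By)_0\in2\Z$, for otherwise $\rho$ would have the character of $\rho_y$.
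\par
As its traces are real, $\rho$ is conjugate into $SU(2)$ or into $SL(2;\R)$.
In the second case the fixed points of the $\rho(\mu_{j'})$ span a hyperbolic triangle, and these elements are rotations through twice its interior angles $\pi\vartheta_j$.
The lifts of the rotations with traces $2\cos\pi\vartheta_j$ have product $-I$.
So there are integers $p_j$ such that the eight classes have representatives with
\begin{equation}\label{eq:triangle}
  y_{j'}=p_j\pm\vartheta_j,\qquad
  \vartheta_1+\vartheta_2+\vartheta_3<1,\qquad
  b_0y_0+p_1+p_2+p_3\equiv1\pmod 2.
\end{equation}
If $\sum_j1/|a_j|<1$ and $|H|$ is odd, the holonomy of the hyperbolic base orbifold lifts uniquely to $SL(2;\R)$.
This is the \emph{Fuchsian representation}, and it has $\vartheta_j=1/|a_j|$.

\section{Reidemeister torsion for a Seifert manifold.}
\label{sec:torsion}
Let $\Gamma$ be star-shaped with three legs, and let $\rho$ be irreducible of type $y$.
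The cochain complex of $M$ with coefficients in $\mathfrak{sl}(2;\C)$, twisted by the adjoint action of $\rho$, is acyclic.
Its Reidemeister torsion was calculated by Freed \cite{Fr}; see \cite{CQW} for the statement with $SL(2;\C)$ representations.
The absolute value is
\begin{equation}\label{eq:torsion}
  \mathbb{T}(\rho)=\prod_{j=1}^{3}\frac{4\sin^2(\pi y_j)}{|a_j|}.
\end{equation}
Here $e^{\pm\pi iy_j}$ are the eigenvalues of $\rho$ on the $j$th singular fiber.
Some authors use the reciprocal.
We need \eqref{eq:torsion} only to give a name to a coefficient.

\section{Chern--Simons invariant for a plumbed manifold.}
\label{sec:CS}
We return to an arbitrary tree, and use the following formula of Kirk and Klassen (\cite[Theorem~4.2]{KK1}; see \cite[\S\S2--3]{KK2} for several tori and for $SL(2;\C)$).
Join the trivial representation of $\pi_1(E)$ to a representation $\rho$ of $\pi_1(M)$ by a piecewise smooth path.
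Let $e^{2\pi if_v}$ and $e^{2\pi ih_v}$ be the eigenvalues of $\mu_v$ and $\lambda_v$ on a common eigenvector, where $f_v$ and $h_v$ are continuous along the path and start at $0$.
Then
\begin{equation}\label{eq:KK}
  \CS(\rho)\equiv-2\sum_{v}\int f_v\,dh_v\pmod{\Z}.
\end{equation}
This also fixes our sign convention.
For weakly admissible $y$ put
\begin{equation}\label{eq:c}
  c(y):=-\frac14\,y^TBy+\frac12\sum_{v\in S(y)}y_v(By)_v.
\end{equation}
\begin{lem}\label{lem:CS}
If $\rho$ has type $y$, then $\CS(\rho)\equiv c(y)\pmod{\Z}$.
\end{lem}
\begin{proof}
First follow $\rho_{sy}$ for $0\le s\le1$.
Here $f=sy/2$ and $h=sBy/2$, which contributes $-y^TBy/4$ to \eqref{eq:KK}.
\par
Next, we may conjugate $\rho_y$ independently on each component of $\Gamma\setminus S(y)$.
The result is again a representation of $\pi_1(E)$, because for $v\in S(y)$ the image of $\mu_v$ is central and the neighboring meridians generate a free group.
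Since $SL(2;\C)$ is connected, we reach $\rho$ along a path of such representations.
On this path all $f_v$ are constant, and so is $h_v$ for $v\notin S(y)$.
For $v\in S(y)$, $h_v$ moves from $(By)_v/2$ to an integer, while $2f_v=y_v\in\Z$.
This gives the second term of \eqref{eq:c}.
\end{proof}
\begin{rem}\label{rem:shift}
Expanding \eqref{eq:c}, we see that adding an integer vector to $y$ changes $c(y)$ by an element of $\frac14\Z$.
If $y$ is admissible, adding an even vector changes it by an integer.
When $|H|$ is odd, $B$ is invertible modulo $2$, and so every weakly admissible vector has an admissible translate by $\Z^V$.
\end{rem}
Finally suppose that every vertex is a node or a leaf, that the leaf $j$ has weight $-a_j$, and that $S=S(y)$ is non-empty and consists of all the nodes.
Then \eqref{eq:c} becomes
\begin{equation}\label{eq:c_simple}
  4c(y)=\sum_{u,v\in S}B_{uv}y_uy_v+\sum_{j}a_jy_j^2.
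\end{equation}

\section{Asymptotic expansions of the CGP invariant.}
\label{sec:asymptotic}
Let $r\ge3$ be odd, and write $\xi^z:=e^{\pi iz/r}$.
Choose $\alpha\in\C^V$ with $\alpha_v\equiv\omega(\mu_v)\pmod{2}$, so that $B\alpha\in2\Z^V$.
Define a character of $H$ by $\chi(m):=e^{2\pi i\,m\cdot\alpha}$, and put $\chi_v:=\chi([v])$.
We call $\omega$ \emph{generic} if $\chi_v\ne1$ for all $v$.
\begin{rem}
If $\Gamma$ has nodes and $\chi_v\ne1$ at each of them, we can make $\omega$ generic by changing $\Gamma$ without changing $M$.
Indeed $\chi$ cannot be trivial at a leaf, or at two adjacent vertices, since triviality would propagate along a chain to a node.
If $\chi_v=1$ and $\delta_v=2$, blow up an edge at $v$ repeatedly until $b_v=\pm1$, and then blow down $v$.
The character is non-trivial at each new vertex.
So for a star-shaped graph the only real condition is that $\omega$ is not integral on the regular fiber.
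\end{rem}
Put $d(z):=\sin(\pi z/r)/\sin(\pi z)$.
For generic $\omega$, the surgery formula of \cite{CGP}, in the normalization of \cite{CGuP}, reads
\begin{equation}\label{eq:CGP}
  N_r(M,\omega)
  =
  \frac{\xi^{-(r-1)^2\Tr B/2}}{\Delta_+^{\beta_+}\Delta_-^{\beta_-}}
  \sum_{z\in(\alpha+2\Z^V)/2r\Z^V}
  \xi^{z^TBz/2}\prod_{v}d(z_v)^{2-\delta_v}.
\end{equation}
Here $\beta_\pm$ count the positive and negative eigenvalues of $B$, and $\Delta_\pm$ is $\sqrt{r}\,\xi^{\mp3/2}$ times a root of unity depending only on $r$ modulo $4$.
We write $X_r\doteq Y_r$ if $X_r=\eta\,\xi^{\kappa}Y_r$, where $\kappa\in\Q$ is constant, $|\eta|=1$, and $\eta$ depends on $r$ only modulo $4$.
The factor before the sum in \eqref{eq:CGP} is $\doteq r^{-(\beta_++\beta_-)/2}$.
\par
We let $r\to\infty$ in a fixed class modulo $4$.
By an \emph{expansion} we mean an asymptotic expansion to all orders of the form
\begin{equation}\label{eq:expansion}
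  \sum_{c}e^{2\pi irc}\sum_{p,k}A_{c,p,k}\,r^{p}(\log r)^k,
\end{equation}
where $c$ runs over a finite subset of $\Q$, $p$ over finitely many decreasing arithmetic progressions in $\Q$, and $k$ over a finite set of non-negative integers.
On a class modulo $4$, two functions $e^{2\pi irc}$ are proportional when the values of $c$ agree modulo $\frac14\Z$, and they are linearly independent for distinct classes.
So the \emph{phases}, that is, the classes $c\in\Q/\frac14\Z$ that carry a non-zero coefficient, are well defined.
\begin{thm}\label{thm:general}
For any weighted tree $\Gamma$ and any generic $\omega$, the invariant $N_r(M,\omega)$ has an expansion \eqref{eq:expansion}.
Each phase is represented by $c(y)$ for a weakly admissible vector $y$.
\end{thm}
For Seifert manifolds there is an exact formula.
Let $\Gamma$ be star-shaped, $|H|$ odd and $\omega$ generic.
Note that $a_j\ne0$ because $\chi_j^{a_j}=\chi_0\ne1$.
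Put $C:=B^{-1}$ and $\nu:=[0]+\sum_jg_j/a_j$.
By \eqref{eq:leg} we have $B\nu=\mathsf{e}\,[0]$ for a rational number $\mathsf{e}\ne0$, the Euler number.
Taking the Schur complement of the legs gives
\begin{equation}\label{eq:Schur}
  |H|=|\mathsf{e}\,a_1\cdots a_n|,\qquad
  C=\frac{\nu\nu^T}{\mathsf{e}}+\bigoplus_jB_j^{-1}.
\end{equation}
For $m\in\Z^V$ put $x(m):=-2Cm$.
Let $\Lambda$ be the line through the point $1/(2|H|)$ with direction $e^{\pi i\operatorname{sgn}(\mathsf{e})/4}$, and put
\begin{gather*}
  F(y):=\frac{\prod_{j=1}^{n}2\sin(\pi y_j)}{(2\sin(\pi y_0))^{n-2}},
  \\
  I_m(r):=e^{2\pi irc(x(m))}\int_{\Lambda}F\bigl(x(m)+w\nu\bigr)\,e^{\pi ir\mathsf{e}w^2/2}\,dw.
\end{gather*}
The number $I_m(r)$ depends only on the class of $m$ in $H$.
If $y$ is admissible and $(By)_0\notin2\Z$, define $m(y)\in\Z^V$ and $t(y)$ by
\begin{equation}\label{eq:mt}
  -By=2m(y)+t(y)[0],\qquad0<t(y)<2.
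\end{equation}
Let $\mathcal{Y}$ be the finite set of classes modulo $2\Z^V$ of the vectors in Lemma~\ref{lem:exist}.
\begin{thm}\label{thm:Seifert}
Let $\Gamma$ be star-shaped, $|H|$ odd and $\omega$ generic.
There are polynomials $P_y$ of degree at most $n-3$ such that
\begin{multline}\label{eq:Seifert}
  N_r(M,\omega)
  \doteq
  \sqrt{\frac{r}{2|a_1\cdots a_n|}}\;\prod_{j=1}^{n}\frac{1}{1-\chi_j}
  \\
  \times
  \left(
    (1-\chi_0)^{n-2}\sum_{m\in H}\chi(m)^{-1}I_m(r)
    +\sum_{y\in\mathcal{Y}}P_y(r)\,e^{2\pi irc(y)}
  \right).
\end{multline}
If $n=3$ and $(By)_0\notin2\Z$, then, with a sign independent of $y$,
\begin{equation}\label{eq:Py}
  P_y=\pm i\,(-1)^{y_0}\chi\bigl(m(y)\bigr)^{-1}\prod_{j=1}^{3}2\sin(\pi y_j).
\end{equation}
\end{thm}
Both proofs start from the identity
\begin{equation}\label{eq:geometric}
  d(z)^{-1}=\sum_{k=0}^{r-1}\xi^{(2k+1-r)z},
\end{equation}
which turns \eqref{eq:CGP} into a Gauss sum over a box.
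We first treat such sums in general.
\par
Let $\Omega:=\R^{a}\times[0,1]^{D}$.
Let $\Omega_r$ consist of the points whose first $a$ coordinates lie in $\frac1r\Z$ and whose other coordinates lie in $\frac1r(\Z+\frac12)$.
Let $\varphi$ be a quadratic polynomial with rational coefficients.
Call $t\in\Omega$ \emph{stationary} if, for some $l\in\Z^{a+D}$, it is a critical point of the restriction of $\varphi(t)-l\cdot t$ to the open face containing $t$.
The \emph{value} $\varphi(t)-l\cdot t$ is then rational and well defined modulo $\Z$.
\begin{lem}\label{lem:box}
Let $g(t,h)$ be smooth and compactly supported on $\Omega\times[0,1]$.
Then $\sum_{t\in\Omega_r}g(t,1/r)e^{2\pi ir\varphi(t)}$ has an expansion whose phases are values of stationary points.
\par
Suppose that the Hessian $\varphi''$ is non-degenerate, of signature $\sigma$, and that all stationary points with values in a given class modulo $\frac14\Z$ are interior.
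Then the part of the expansion in this class is the sum, over these points, of
\begin{equation}\label{eq:stationary}
  (-1)^{l_{a+1}+\dots+l_{a+D}}
  \frac{r^{(a+D)/2}e^{\pi i\sigma/4}}{|\det\varphi''|^{1/2}}\,
  e^{2\pi ir(\varphi(t)-l\cdot t)}\bigl(g(t,0)+O(1/r)\bigr).
\end{equation}
\end{lem}
\begin{proof}
By a partition of unity we may assume that there is $l\in\Z^{a+D}$ with $|\partial_j\varphi-l_j|\le3/4$ on the support of $g$ for all $j$.
Consider a coordinate $t_j\in[0,1]$.
By Poisson's formula, the sum over $t_j$ is the symmetric sum
\begin{equation*}
  \sum_{k\in\Z}(-1)^k\,r\int_0^1g\,e^{2\pi ir(\varphi-kt_j)}\,dt_j.
\end{equation*}
For $k\ne l_j$ we have $|\partial_j\varphi-k|\ge|k-l_j|/4$.
Put $\mathcal{D}_kg:=-\partial_j\bigl(g/(2\pi i(\partial_j\varphi-k))\bigr)$.
Integrating by parts $N\ge2$ times, we get
\begin{equation*}
  r\int_0^1g\,e^{2\pi ir(\varphi-kt_j)}dt_j
  =
  \sum_{p=0}^{N-1}r^{-p}
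  \left[\frac{e^{2\pi ir\varphi}\,\mathcal{D}_k^pg}{2\pi i(\partial_j\varphi-k)}\right]_{t_j=0}^{t_j=1}
  +O\left(\frac{r^{1-N}}{|k-l_j|^{N}}\right),
\end{equation*}
uniformly in the other variables.
The coefficients of the boundary terms can be summed over $k$, together with all their derivatives; for $p=0$ we pair $k$ with $2l_j-k$.
Thus, up to $O(r^{1-N})$, the sum over $t_j$ equals the term $k=l_j$ plus boundary terms with smooth amplitudes.
For a coordinate in $\R$ the same holds without signs and without boundary terms.
\par
Repeat this for each coordinate.
The remaining sums have only polynomially many terms, so the errors stay negligible.
Up to an arbitrarily high power of $1/r$, we obtain a finite sum of integrals
\begin{equation*}
  r^{\dim\Phi}\int_{\Phi}g_\Phi(t,1/r)\,e^{2\pi ir(\varphi(t)-l\cdot t)}\,dt
\end{equation*}
over the closed faces $\Phi$ of $\Omega$, with $g_\Phi$ smooth.
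For $\Phi=\Omega$ the amplitude is $g$ times the sign in \eqref{eq:stationary}.
\par
Expand $g_\Phi$ in powers of $1/r$.
Near a point that is not stationary, integration by parts along its face gives rapid decay.
Near a stationary point with value $c$ we use a classical consequence of resolution of singularities \cite{At,Ma,AGV}.
It says that an oscillatory integral with real analytic phase and smooth amplitude of small support, over a domain defined by analytic inequalities, is asymptotic to $e^{2\pi irc}\sum A_{p,k}r^p(\log r)^k$, where the possible $p$ and $k$ are as in \eqref{eq:expansion} and do not depend on the amplitude.
This proves the first assertion.
Under the additional hypothesis only $\Phi=\Omega$ contributes to the given class, and \eqref{eq:stationary} is the usual stationary phase formula.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:general}.]
At each node $v$ apply \eqref{eq:geometric} $\delta_v-2$ times, with variables $t_{v,p}=(k+\frac12)/r\in[0,1]$.
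Put $u_v:=\sum_p(2t_{v,p}-1)$ at the nodes and $u_v:=0$ elsewhere.
Write $z=\alpha+2rs$ with $s\in\frac1r\Z^V$.
The summand of \eqref{eq:CGP} is periodic in $s$, so we may sum over all $s$ after inserting a smooth compactly supported function $\psi$ whose integer translates add up to $1$.
We get a sum as in Lemma~\ref{lem:box}, with
\begin{gather*}
  \varphi=s^TBs+u\cdot s,
  \\
  g=\psi(s)\,e^{\pi i(2\alpha^TBs+u\cdot\alpha+h\alpha^TB\alpha/2)}
  \prod_{\text{leaves}}\frac{\sin\pi(2s_v+h\alpha_v)}{\sin\pi\alpha_v}.
\end{gather*}
\par
Consider a stationary point, and put $y:=2s$.
The $s$-derivatives give $By+u=l\in\Z^V$.
The derivative in $t_{v,p}$ is $y_v$.
So at a node outside $S(y)$ every $t_{v,p}$ is $0$ or $1$.
Therefore $u_v\in\Z$ for all $v\notin S(y)$, and $y$ is weakly admissible.
Modulo $\Z$, the value is
\begin{equation*}
  \varphi-l\cdot s-\sum_{v\in S(y)}y_v\sum_pt_{v,p}
  =
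  -\frac14y^TBy-\frac12\sum_{v\in S(y)}y_v\bigl(l_v-(By)_v+\delta_v-2\bigr).
\end{equation*}
This is congruent to $c(y)$ modulo $\frac12\Z$.
\end{proof}
To find coefficients we use reciprocity, as in \cite{CGuP}.
For any tree define integers $\gamma(\ell)$, $\ell\in\Z^V$, by
\begin{equation}\label{eq:gamma}
  \sum_{\ell}\gamma(\ell)\prod_vX_v^{\ell_v}
  =
  \prod_{\text{leaves}}(X_v-X_v^{-1})
  \prod_{\text{nodes}}(X_v+X_v^3+\dots+X_v^{2r-1})^{\delta_v-2}.
\end{equation}
\begin{lem}\label{lem:reciprocity}
If $|H|$ is odd and $\omega$ is generic, then with $C=B^{-1}$ we have
\begin{gather*}
  N_r(M,\omega)\doteq\frac{Z_r}{\sqrt{|H|}}\prod_{\text{\rm leaves}}\frac1{1-\chi_v},
  \\
  Z_r:=\sum_{m\in H}\chi(m)^{-1}\sum_{\ell}\gamma(\ell)\,\xi^{-(\ell+2rm)^TC(\ell+2rm)/2}.
\end{gather*}
\end{lem}
\begin{proof}
Now $\alpha$ is rational, and $\xi^{rz_v}=e^{\pi i\alpha_v}$.
By \eqref{eq:geometric}, the product in \eqref{eq:CGP} is $\prod_{\text{leaves}}(1-\chi_v)^{-1}\sum_\ell\gamma(\ell)\xi^{\ell\cdot z}$ times a constant of modulus one.
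\par
For a non-degenerate even symmetric matrix $A$ of signature $\sigma$ and for $\zeta\in\frac1r\Z^V$, the reciprocity formula \cite{Je,DT} says that
\begin{equation*}
  \sum_{k\in\Z^V/r\Z^V}e^{\pi ik^TAk/r+2\pi i\zeta\cdot k}
  =
  \frac{r^{|V|/2}e^{\pi i\sigma/4}}{|\det A|^{1/2}}
  \sum_{k\in\Z^V/A\Z^V}e^{-\pi ir(k+\zeta)^TA^{-1}(k+\zeta)}.
\end{equation*}
Taking $A=2B$ and $\zeta=(B\alpha+\ell)/r$, we obtain
\begin{equation*}
  \sum_z\xi^{z^TBz/2+\ell\cdot z}
  =
  \frac{(r/2)^{|V|/2}e^{\pi i\sigma/4}}{\sqrt{|H|}}
  \sum_{k\in\Z^V/2B\Z^V}e^{-\pi i\alpha\cdot k}\,\xi^{-(\ell+rk)^TC(\ell+rk)/2}.
\end{equation*}
As $\det B$ is odd, we can write $k=2m+B\epsilon$ with unique $m\in H$ and $\epsilon\in(\Z/2)^V$.
Moreover $\ell_v\equiv\delta_v\pmod2$ whenever $\gamma(\ell)\ne0$.
Hence the last sum equals
\begin{equation*}
  \left(\sum_{\epsilon}(-1)^{\epsilon\cdot\delta}\,i^{-r\epsilon^TB\epsilon}\right)
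  \sum_{m\in H}\chi(m)^{-1}\xi^{-(\ell+2rm)^TC(\ell+2rm)/2}.
\end{equation*}
The first factor depends only on $r$ modulo $4$.
It has modulus $2^{|V|/2}$ because $B$ is non-degenerate modulo $2$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:Seifert}.]
We move the contour of a Gaussian integral across poles, a method applied to Seifert manifolds by Lawrence and Rozansky \cite{LR}.
With $x=x(m)$ we have
\begin{equation*}
  \xi^{-(\ell+2rm)^TC(\ell+2rm)/2}
  =\xi^{-\ell^TC\ell/2}\,e^{\pi i\ell\cdot x}\,e^{-\pi irx^TBx/2}.
\end{equation*}
If $\gamma(\ell)\ne0$, then $\ell$ restricts to $\pm[j]$ on the $j$th leg.
So by \eqref{eq:Schur}, $\ell^TC\ell-(\ell\cdot\nu)^2/\mathsf{e}$ is a constant.
Therefore, with an omitted factor independent of $\ell$,
\begin{equation*}
  \xi^{-\ell^TC\ell/2}
  \doteq
  \sqrt{\frac{r|\mathsf{e}|}{2}}\int_\Lambda e^{\pi ir\mathsf{e}w^2/2+\pi i(\ell\cdot\nu)w}\,dw.
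\end{equation*}
Summing over $\ell$ by \eqref{eq:gamma}, we get
\begin{equation*}
  Z_r\doteq\sqrt{\frac{r|\mathsf{e}|}{2}}\sum_{m\in H}\chi(m)^{-1}
  \int_\Lambda F(x+w\nu)\bigl(1-e^{2\pi ir(x_0+w)}\bigr)^{n-2}e^{2\pi irQ_m(w)}\,dw,
\end{equation*}
where $Q_m(w):=(\mathsf{e}w^2-x^TBx)/4$.
\par
Expand the power by the binomial theorem.
The poles of $F(x+w\nu)$ lie in $\frac1{|H|}\Z$, so $\Lambda$ avoids them.
Since $x(m+k[0])=x-2k\nu/\mathsf{e}$, we have
\begin{equation*}
  Q_m(w)+k(x_0+w)=Q_{m+k[0]}(w+2k/\mathsf{e}).
\end{equation*}
Move the contour of the $k$th term from $\Lambda$ to $\Lambda-2k/\mathsf{e}$.
This is allowed because the Gaussian decay dominates the exponential growth of $F$.
The new integral is $I_{m+k[0]}(r)$.
These integrals add up to
\begin{equation*}
  \sum_{m,k}(-1)^k\binom{n-2}{k}\chi(m)^{-1}I_{m+k[0]}(r)
  =(1-\chi_0)^{n-2}\sum_m\chi(m)^{-1}I_m(r).
\end{equation*}
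\par
There remain finitely many residues, at points independent of $r$.
After the translation above, each is a residue of $F(x+w\nu)e^{2\pi irQ_m(w)}$ for some $m$.
At the pole, $y:=x+w\nu$ satisfies $y_0\in\Z$ and $By=-2m+\mathsf{e}w[0]$, so it is admissible.
Using $y^TBy=x^TBx+2\mathsf{e}wx_0+\mathsf{e}w^2$, we find
\begin{equation*}
  c(y)=Q_m(w)-m_0y_0\equiv Q_m(w)\pmod\Z.
\end{equation*}
If exactly $s$ of $y_1,\dots,y_n$ are not integers, the pole has order $s-2$.
So $y\in\mathcal{Y}$, and the residue is $e^{2\pi irc(y)}$ times a polynomial in $r$ of degree at most $s-3$.
With Lemma~\ref{lem:reciprocity} and \eqref{eq:Schur}, this proves \eqref{eq:Seifert}.
\par
When $n=3$, only the term $k=1$ is moved.
Apart from possible poles at $w=0$ and $w=-2/\mathsf{e}$, where $(By)_0\in2\Z$, we cross exactly the poles with $0<-\mathsf{e}w<2$.
By \eqref{eq:mt}, each $y\in\mathcal{Y}$ with $(By)_0\notin2\Z$ is met exactly once, namely for the class of $m(y)$.
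The residue of $F$ there is $(-1)^{y_0}(2\pi)^{-1}\prod_j2\sin(\pi y_j)$, and \eqref{eq:Py} follows.
\end{proof}

\section{Topological meaning of the expansions.}
\label{sec:topology}
Throughout this section $|H|$ is odd and $\omega$ is generic.
\subsection{Phases of a Seifert manifold.}
\begin{thm}\label{thm:phases}
If $\Gamma$ is star-shaped, the expansion of $N_r(M,\omega)$ contains only integral powers of $r^{1/2}$ and no logarithms.
Every phase is represented by $\CS(\rho)$ for a representation $\rho\colon\pi_1(M)\to SL(2;\C)$.
\end{thm}
\begin{proof}
In $I_m(r)$ we may move $\Lambda$ so that it passes through $r^{-1/2}/(2|H|)$, without meeting a pole.
Rescale $w$ by $r^{-1/2}$ and insert the Laurent expansion of $F(x(m)+w\nu)$ at $w=0$.
This gives an expansion of the integral in powers of $r^{-1/2}$.
The representation $\rho_{x(m)}$ factors through $\pi_1(M)$ and has type $x(m)$.
Each $y\in\mathcal{Y}$ is the type of a representation by Lemma~\ref{lem:exist}.
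Now apply Lemma~\ref{lem:CS} to \eqref{eq:Seifert}.
\end{proof}

\subsection{Contribution of an $SL(2;\R)$ representation.}
Let $n=3$, and let $\rho$ be irreducible.
By its \emph{contribution} we mean the sum of the eight terms of \eqref{eq:Seifert} indexed by its types.
By \eqref{eq:torsion}, \eqref{eq:Py} and Lemma~\ref{lem:CS}, it has the form
\begin{equation*}
  \sqrt{\frac r2}\;W(\rho,\omega)\,\mathbb{T}(\rho)^{1/2}\,e^{2\pi ir\CS(\rho)},
\end{equation*}
where
\begin{equation*}
  W(\rho,\omega)=\frac{\pm i}{\prod_j(1-\chi_j)}
  \sum_{y}\chi\bigl(m(y)\bigr)^{-1}\prod_j\operatorname{sgn}\sin(\pi y_j)
\end{equation*}
does not depend on $r$.
\begin{thm}\label{thm:amplitude}
Let $\rho$ be an irreducible $SL(2;\R)$ representation whose triangle has angles $\pi\vartheta_j$.
Then $k_j:=|a_j|\vartheta_j$ is an integer and
\begin{equation*}
  |W(\rho,\omega)|=\prod_{j=1}^3\left|\frac{1-\chi_j^{k_j}}{1-\chi_j}\right|.
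\end{equation*}
In particular $|W(\rho,\omega)|=1$ for the Fuchsian representation and every generic $\omega$.
\end{thm}
\begin{proof}
Choose a type $y$ as in \eqref{eq:triangle}, with all signs positive.
Let $\eta_j$ be the restriction of $y$ to the $j$th leg, minus $p_j[j']$.
Its entry at $j'$ is $\vartheta_j$.
The eight types are $y^J:=y-2\sum_{j\in J}\eta_j$ for $J\subset\{1,2,3\}$, and we have
\begin{equation*}
  -By^J=-By+2\sum_{j\in J}\bigl(B_j\eta_j+\vartheta_j[0]\bigr).
\end{equation*}
The vector $B_j\eta_j$ is integral, since $y$ is admissible and $y_0\in\Z$.
By \eqref{eq:triangle}, $t(y)=1-\sum_j\vartheta_j$, and $t(y)+2\sum_{j\in J}\vartheta_j$ stays in the interval $(0,2)$.
This is where the hyperbolic inequality is used.
It follows that
\begin{equation*}
  m(y^J)=m(y)+\sum_{j\in J}B_j\eta_j.
\end{equation*}
By \eqref{eq:leg}, the integer $g_j^TB_j\eta_j$ equals $-a_j\vartheta_j$.
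So $k_j\in\Z$, and the class of $B_j\eta_j$ in $H$ is $-a_j\vartheta_j[j]$.
Finally $\sin(\pi y_j^J)=-\sin(\pi y_j)$ for $j\in J$.
Hence the sum in $W(\rho,\omega)$ is $\pm\chi(m(y))^{-1}\prod_j\bigl(1-\chi_j^{a_j\vartheta_j}\bigr)$.
\end{proof}
\begin{exa}
Let the node have weight $-2$, and let the legs be single vertices of weights $-2$, $-3$, $-7$.
Then $H\cong\Z/43$, and every $\omega\ne0$ is generic.
The elements of $\mathcal{Y}$ have $y_0=1$, $y_1=\pm1/2$, $y_2=\pm1/3$, and $y_3=\pm k/7$ with $k=1,3,5$.
The Fuchsian representation has $k=1$.
By \eqref{eq:c_simple}, $4c(y)\equiv5/6+k^2/7\pmod\Z$.
These three values are distinct, and the values of abelian representations lie in $\frac1{43}\Z$.
So $N_r(M,\omega)$ contains the phase $-43/168$, with a leading term of modulus
\begin{equation*}
  \frac{2}{\sqrt7}\sin\left(\frac\pi7\right)\sqrt r.
\end{equation*}
No flat $SU(2)$ connection has this Chern--Simons invariant, even modulo $\frac14\Z$.
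\end{exa}

\subsection{A phase without a flat connection.}
Let $\Gamma$ have two adjacent nodes $u$ and $v$, both of weight $-2$.
Attach leaves $1,2$ to $u$ and leaves $3,4$ to $v$, with weights $-a_j$, where
\begin{equation*}
  (a_1,a_2,a_3,a_4)=(2,3,2,5).
\end{equation*}
Eliminating the leaves from $B$ leaves the matrix
\begin{equation*}
  R=\begin{pmatrix}-7/6&1\\1&-13/10\end{pmatrix},\qquad\det R=\frac{31}{60}.
\end{equation*}
Thus $H\cong\Z/31$.
Each vertex generates $H$, so every $\omega\ne0$ is generic.
\begin{thm}\label{thm:broken}
For this manifold $M$ and every $\omega\ne0$, the expansion of $N_r(M,\omega)$ contains the phase $-7/60$, with a leading term of modulus
\begin{equation*}
  \frac{2}{\sqrt5}\sin\left(\frac\pi5\right)r.
\end{equation*}
No representation $\rho\colon\pi_1(M)\to SL(2;\C)$ has $\CS(\rho)\equiv\pm7/60\pmod{\frac14\Z}$.
\end{thm}
\begin{proof}
For admissible $y$ we have
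\begin{equation*}
  4c(y)=\sum_{w\in S(y)}y_w(By)_w-\sum_{w\notin S(y)}y_w(By)_w,
\end{equation*}
and one factor in each product is an integer.
So $4c(y)$ is an integral combination of the entries of $y$.
Their denominators divide the determinant of the matrix of $\Gamma\setminus S(y)$.
For $S(y)=\emptyset$, $\{u\}$ and $\{v\}$, its absolute value is $31$, $78$ and $70$, respectively.
None is divisible by $15$, and so
\begin{equation}\label{eq:denominator}
  4c(y)\equiv\pm\tfrac7{15}\pmod\Z\quad\Longrightarrow\quad S(y)=\{u,v\}.
\end{equation}
\par
We first prove the assertion about representations.
The torus between the nodes cuts $M$ into Seifert pieces $M_u$ and $M_v$ with fibers $\mu_u$ and $\mu_v$.
If a fiber has non-central image, then $\rho$ is abelian on that piece, because the centralizer of a non-central element of $SL(2;\C)$ is abelian.
There are three cases.
\begin{itemize}
\item
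Both images are non-central.
They commute, so they have the same centralizer, and $\rho$ factors through $H$.
Then $\rho$ has a type $y$ with $S(y)=\emptyset$.
\item
Exactly one is central, say $\rho(\mu_u)$.
The group $H_1(M_v;\Z)$ is infinite cyclic, and $\mu_u$ is $13$ times a generator.
So $\rho$ has finite cyclic image on $M_v$, as it does on the two legs at $u$.
Then $\rho$ has a type $y$ with $S(y)=\{u\}$.
The other case is the same, with $7$ in place of $13$.
\item
Both are central.
In $PSL(2;\C)$ the images of $\mu_1$ and $\mu_2$ are inverse to each other, and their orders divide $2$ and $3$.
So they are trivial, and likewise for $\mu_3$ and $\mu_4$.
Since $|H|$ is odd, $\rho$ is trivial.
\end{itemize}
The assertion follows from Lemma~\ref{lem:CS} and \eqref{eq:denominator}.
\par
Now we apply Lemma~\ref{lem:box} to $Z_r$, for each $m\in H$.
Write $\ell_u=2rt_u$ and $\ell_v=2rt_v$, and put $y:=-2C(m+t_u[u]+t_v[v])$.
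After summing over the signs at the leaves, we have $\Omega=[0,1]^2$ and
\begin{equation*}
  \varphi=-\frac14y^TBy,\qquad
  g(t,0)=\chi(m)^{-1}\prod_{j=1}^42\sin(\pi y_j).
\end{equation*}
The gradient of $\varphi$ is $(y_u,y_v)$, and $\varphi''=-2R^{-1}$.
At a stationary point $y$ is admissible, and the value is $c(y)$ modulo $\Z$.
\par
Suppose that $4c(y)\equiv-7/15\pmod\Z$.
By \eqref{eq:denominator}, $y_u$ and $y_v$ are integers.
So $y_j=k_j/a_j$, where the integer $k_j$ has the parity of the entry of $y$ at the adjacent node.
By \eqref{eq:c_simple}, $k_2^2\equiv1\pmod3$ and $k_4^2\equiv1\pmod5$.
In particular $2t_u$ and $2t_v$ are not integers, so the point is interior and \eqref{eq:stationary} applies.
\par
The amplitude $g(t,0)$ vanishes unless $k_1$ and $k_3$ are odd.
This leaves sixteen classes modulo $2\Z^V$, each occurring for exactly one pair $(m,t)$:
\begin{equation*}
  y_u=y_v=1,\qquad y_j=\epsilon_j/a_j\quad(\epsilon_j=\pm1).
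\end{equation*}
All of them have $c(y)=-7/60$ by \eqref{eq:c_simple}.
The numbers $-(By)_u=1-y_1-y_2$ and $-(By)_v=1-y_3-y_4$ lie in $(0,2)$, and so $m=-\sum_{\epsilon_j=-1}[j]$.
The sixteen amplitudes therefore add up to
\begin{equation*}
  \prod_{j=1}^4(1-\chi_j)\,2\sin\left(\frac{\pi}{a_j}\right)
  =8\sqrt3\,\sin\left(\frac\pi5\right)\prod_{j=1}^4(1-\chi_j).
\end{equation*}
By Lemma~\ref{lem:reciprocity}, the leading term of $N_r(M,\omega)$ with this phase has modulus
\begin{equation*}
  \frac1{\sqrt{31}}\cdot\frac r2\sqrt{\frac{31}{60}}\cdot8\sqrt3\,\sin\left(\frac\pi5\right)
  =\frac2{\sqrt5}\sin\left(\frac\pi5\right)r.\qedhere
\end{equation*}
\end{proof}
\begin{rem}
The sixteen vectors have a geometric meaning.
The bases of $M_u$ and $M_v$ are cusped hyperbolic orbifolds of types $(2,3,\infty)$ and $(2,5,\infty)$, and $y$ records the eigenvalues of their Fuchsian holonomies.
These have the same character on the common torus.
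They cannot be glued, because each sends its own fiber to $-I$ and the other fiber to a non-central parabolic element.
\end{rem}

\section{Speculation.}
\label{sec:speculation}
Nothing in this section is proved.
In Theorem~\ref{thm:amplitude} the connection attached to the geometric structure contributes with a modulus independent of $\omega$.
In Theorem~\ref{thm:broken} the same happens for the pair of geometric structures on the two pieces, although they do not form a connection on $M$.
This suggests that a general asymptotic formula for $N_r(M,\omega)$ should be a sum over families of $SL(2;\C)$ characters of the JSJ pieces that agree on the tori.
\par
For a closed hyperbolic manifold the holonomy has a non-real Chern--Simons invariant.
If it contributes in the same way, then for suitable non-integral $\omega$ we should have
\begin{equation*}
  \lim_{r\to\infty}\frac{2\pi}{r}\log|N_r(M,\omega)|=\operatorname{Vol}(M).
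\end{equation*}
This would be a counterpart, for closed manifolds, of the generalized volume conjecture for links proposed in \cite{CGP}.

\end{document}
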